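\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{colonequals}
\usepackage[top=1.25in, bottom=1.25in, left=1in, right=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\renewcommand{\AA}{\bm{A}}
\newcommand{\BB}{\bm{B}}
\newcommand{\II}{\bm{I}}
\newcommand{\JJ}{\bm{J}}
\newcommand{\QQ}{\bm{Q}}
\newcommand{\UU}{\bm{U}}
\newcommand{\VV}{\bm{V}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\aalpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
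\newcommand{\ssigma}{\boldsymbol{\sigma}}

\title{A short proof of the rank-two permanent inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Kunisky, Spielman, and Yu (2026) proved that $\binom{2n}{n}\per^2(\AA) \geq \per(\AA \otimes \JJ_2)$ for every real $n \times n$ matrix $\AA$ of rank at most two, where $\JJ_2$ is the $2 \times 2$ all-ones matrix.
    Their proof uses the Clebsch-Gordan decomposition, an identity for transvectants, and an induction that is closed by a ${}_5F_4$ summation.
    We give a short proof that needs only elementary linear algebra.
    The two sides of the inequality are coefficients of generating polynomials that depend only on the two singular values of a rescaling of $\AA$, and a telescoping sum shows that the difference of these polynomials has non-negative coefficients.
    The same calculation recovers the sum-of-squares identity of Kunisky, Spielman, and Yu and determines the cases of equality.
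\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Permanent Inequalities}

Let $[n] \colonequals \{1, \dots, n\}$.
To each permutation $\pi$ of $[n]$, a matrix $\AA \in \bR^{n \times n}$ assigns the \emph{diagonal product} $a_{\pi} \colonequals \prod_{i=1}^n \AA_{i, \pi(i)}$, and the sum of these $n!$ products is the \emph{permanent} $\per(\AA)$.
If $\JJ_2$ is the $2 \times 2$ all-ones matrix, then $\AA \otimes \JJ_2$ is the result of doubling every row and every column of $\AA$.
Bang \cite{Bang} showed that $\per^2(\AA) \geq 4^{-n}\per(\AA \otimes \JJ_2)$ when the entries of $\AA$ are non-negative, an inequality that led to early progress on van der Waerden's conjecture (see \cite{Friedland}).

Kunisky, Spielman, and Yu recently found that, in rank two, the constant can be improved and the entries may have any signs.
The purpose of this paper is to give a simpler proof of their theorem.

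\begin{theorem}[Theorem~1.2 of \cite{KSY}]
    \label{thm:main}
    Every $\AA \in \bR^{n \times n}$ of rank at most $2$ satisfies
    \[ \per^2(\AA) \geq \frac{1}{\binom{2n}{n}} \per(\AA \otimes \JJ_2). \]
\end{theorem}
\noindent
The complete proof consists of Sections~\ref{sec:prelim} and~\ref{sec:main}.

In \cite{KSY}, the inequality is deduced from an explicit sum-of-squares identity.
Our proof does not need this identity, but it does produce it, as we show in Section~\ref{sec:sos}.
To state it, write $\AA_{I,J}$ for the submatrix of $\AA$ with rows $I$ and columns $J$, and $\UU_I$ for the submatrix of $\UU \in \bR^{n \times 2}$ with rows $I$.
For $S \subseteq [n]$ of even size, set
\[ \Delta_S(\UU) \colonequals \sum_{M} \prod_{I \in M} \det\nolimits^2(\UU_I), \]
where $M$ runs over the partitions of $S$ into pairs.
Both $\Delta_{\varnothing}$ and the permanent of the empty matrix equal $1$.

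\begin{theorem}[Theorem~3.3 of \cite{KSY}]
    \label{thm:sos}
    If $\UU, \VV \in \bR^{n \times 2}$ and $\AA = \UU\VV^{\top}$, then
    \[ \frac{\per^2(\AA)}{(n!)^2} - \frac{\per(\AA \otimes \JJ_2)}{(2n)!} = \sum_{k=1}^{\lfloor n/2 \rfloor} C_{n,k} \sum_{\substack{I, J \subseteq [n] \\ |I| = |J| = n-2k}} \frac{\per^2(\AA_{I,J})}{((n-2k)!)^2} \, \Delta_{[n] \setminus I}(\UU) \, \Delta_{[n] \setminus J}(\VV), \]
    with
    \[ C_{n,k} \colonequals \frac{(2n-2k)!\,(2k)!\,(n-2k)!\,(n-2k+1)!}{(2n)!\,(2k-1)\,(n-k)!\,(n-k+1)!}. \]
\end{theorem}

The method also identifies the cases of equality, which we treat in Section~\ref{sec:equality}.

\begin{proposition}
    \label{prop:equality}
    Equality holds in Theorem~\ref{thm:main} if and only if all $n!$ diagonal products of $\AA$ are equal.
\end{proposition}

\subsection{Finite Free Convolutions}

The main application of Theorem~\ref{thm:main} in \cite{KSY} concerns the finite free convolutions $\boxplus_n$ and $\boxtimes_n$ studied by Marcus, Spielman, and Srivastava \cite{MSS}.
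For $p(x) = \prod_{i=1}^n (x - \xi_i)$ and $q(x) = \prod_{j=1}^n (x - \eta_j)$ with real roots, these can be written as
\begin{align*}
    (p \boxplus_n q)(x) &= \frac{1}{n!} \per\big((x - \xi_i - \eta_j)_{i,j \in [n]}\big), \\
    (p \boxtimes_n q)(x) &= \frac{1}{n!} \per\big((x - \xi_i \eta_j)_{i,j \in [n]}\big).
\end{align*}
We include the application, with the deduction given in \cite{KSY}, for completeness.

\begin{corollary}[Theorem~1.6 of \cite{KSY}]
    For $p$ and $q$ as above and all $x \in \bR$,
    \[ (p \boxplus_n q)(x)^2 \geq (p^2 \boxplus_{2n} q^2)(x) \quad \text{and} \quad (p \boxtimes_n q)(x)^2 \geq (p^2 \boxtimes_{2n} q^2)(x). \]
\end{corollary}
\begin{proof}
    Let $\AA$ be either of the two matrices displayed above; it is real and has rank at most $2$.
    Squaring $p$ and $q$ doubles every root, and so replaces $\per(\AA)/n!$ by $\per(\AA \otimes \JJ_2)/(2n)!$.
    The claim is therefore Theorem~\ref{thm:main} divided by $(n!)^2$.
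\end{proof}

\subsection{Proof Techniques and Relation to Earlier Work}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in \cite{KSY}.
It writes $\per(\AA)$ as an apolar inner product of binary forms and expands its square in transvectants by means of the Clebsch-Gordan decomposition.
The transvectants are then evaluated with MacMahon's Master Theorem.
Finally, the expansion is inverted by strong induction on $n$, a step that requires the Rogers-Dougall ${}_5F_4$ sum.

We avoid all of these steps by considering every rescaling $\BB_{i,j} = \sqrt{s_i t_j}\, \AA_{i,j}$ of $\AA$ at once.
The numbers $\per^2(\AA)$ and $\per(\AA \otimes \JJ_2)$ are the coefficients of $s_1 \cdots s_n t_1 \cdots t_n$ in two polynomials $H_n(\BB)$ and $G_n(\BB)$.
Unlike the permanent, $H_n$ and $G_n$ are orthogonally invariant, so they can be computed as if $\BB$ were diagonal with two entries.
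Comparing them then comes down to the fact that $\binom{2j}{j}\binom{2n-2j}{n-j}$ decreases as $j$ moves from $0$ to $n/2$.

Several ingredients have precedents, although we rely on none of the following results.
\begin{itemize}
    \item The differential formula \eqref{eq:diff} for a permanent is standard, and Lemma~3.6 of \cite{KSY} is a version of it.
    The description of $\Delta_S$ as a coefficient of a power of a quadratic form, which we use in Section~\ref{sec:sos}, appears in Section~5 of \cite{KSY}.
    \item The formula for $H_m$ in Lemma~\ref{lem:spectral} is the rank-two case of $\sum_m H_m(\BB) z^m = \det(\II - z\BB^{\top}\BB)^{-1}$.
    This is contained in the extension of MacMahon's Master Theorem by Chabaud, Deshpande, and Mehraban \cite[Theorem~1]{CDM}.
    The formula for $G_m$ is the rank-two case of $\sum_m G_m(\BB) z^m = \det(\II - 4z\BB^{\top}\BB)^{-1/2}$, which is the classical moment generating function of a Gaussian quadratic form; see also the hafnian master theorem of \cite{KKT}.
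    \item As an identity in two scalar variables, \eqref{eq:telescope} is the homogeneous form of the expansion of a Legendre polynomial in Chebyshev polynomials of the second kind.
    This is a special case of Gegenbauer's connection formula \cite[Section~7.1]{AAR}.
\end{itemize}
Our contribution is the observation that Theorems~\ref{thm:main} and~\ref{thm:sos} can be read off from a single coefficient of this last identity, once it is evaluated at the squared singular values of $\BB$.

\section{Preliminaries on Generating Polynomials}
\label{sec:prelim}

When $n = 1$ we have $\per(\AA \otimes \JJ_2) = 2\per^2(\AA)$ and all of the claims are immediate, so we assume from now on that $n \geq 2$.

For $\aalpha \in \bN^n$, where $\bN = \{0, 1, 2, \dots\}$, we use the multi-index notation $|\aalpha| = \sum_i \alpha_i$, $\aalpha! = \prod_i \alpha_i!$, $\xx^{\aalpha} = \prod_i x_i^{\alpha_i}$, and $\partial_{\xx}^{\aalpha} = \prod_i \partial_{x_i}^{\alpha_i}$.
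Given $\BB \in \bR^{n \times n}$ and $|\aalpha| = |\bbeta| = m$, let $\BB[\aalpha, \bbeta]$ be the $m \times m$ matrix formed by taking row $i$ of $\BB$ with multiplicity $\alpha_i$ and column $j$ with multiplicity $\beta_j$.
Then,
\begin{equation}
    \label{eq:diff}
    \per(\BB[\aalpha, \bbeta]) = \partial_{\xx}^{\bbeta} (\BB\xx)^{\aalpha},
\end{equation}
because the product rule gives one term for each bijection between the $m$ derivatives and the $m$ linear factors.

\begin{definition}[Generating polynomials]
    \label{def:gen}
    For $\BB \in \bR^{n \times n}$ and $m \geq 0$, set
    \begin{align*}
        H_m(\BB) &\colonequals \sum_{|\aalpha| = |\bbeta| = m} \frac{\per^2(\BB[\aalpha, \bbeta])}{\aalpha!\,\bbeta!}, \\
        G_m(\BB) &\colonequals \sum_{|\aalpha| = |\bbeta| = m} \frac{\per(\BB[2\aalpha, 2\bbeta])}{\aalpha!\,\bbeta!}, \\
        E(\BB) &\colonequals \sum_{|I| = |J| = 2} \det\nolimits^2(\BB_{I,J}),
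    \end{align*}
    where $\aalpha, \bbeta \in \bN^n$ and $I, J \subseteq [n]$.
\end{definition}
\noindent
The one lemma we need evaluates these sums in terms of singular values.

\begin{lemma}
    \label{lem:spectral}
    Let $\BB \in \bR^{n \times n}$ have rank at most $2$, and let $\lambda, \mu, 0, \dots, 0$ be the eigenvalues of $\BB^{\top}\BB$.
    Then,
    \[ H_m(\BB) = \sum_{j=0}^m \lambda^j \mu^{m-j}, \qquad G_m(\BB) = \sum_{j=0}^m \binom{2j}{j}\binom{2m-2j}{m-j} \lambda^j \mu^{m-j}, \qquad E(\BB) = \lambda\mu. \]
\end{lemma}
\begin{proof}
    By the Cauchy-Binet formula, $E(\BB)$ is the sum of the principal $2 \times 2$ minors of $\BB^{\top}\BB$, which is $\lambda\mu$.

    For the other two sums, we have
    \begin{align*}
        H_m(\BB) &= \frac{1}{(m!)^2} \Big(\sum_{i=1}^n \partial_{x_i}\partial_{y_i}\Big)^m \big(\xx^{\top}\BB^{\top}\BB\yy\big)^m, \\
        G_m(\BB) &= \frac{1}{(m!)^2} \Big(\sum_{i=1}^n \partial_{x_i}^2\Big)^m \big(\xx^{\top}\BB^{\top}\BB\xx\big)^m.
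    \end{align*}
    To see this, write $\xx^{\top}\BB^{\top}\BB\yy = \sum_i (\BB\xx)_i(\BB\yy)_i$, expand each $m$th power by the multinomial theorem $\frac{1}{m!}(\sum_i z_i)^m = \sum_{|\aalpha| = m} \bm{z}^{\aalpha}/\aalpha!$, and apply \eqref{eq:diff}.

    By the chain rule, both differential operators commute with the substitution $(\xx, \yy) \mapsto (\QQ\xx, \QQ\yy)$ for any orthogonal matrix $\QQ$.
    The right-hand sides are constants, so they are unchanged when $\BB^{\top}\BB$ is replaced by $\QQ^{\top}\BB^{\top}\BB\QQ$.
    By the spectral theorem, we may therefore assume that $\BB = \diag(\ssigma)$ with $\ssigma = (\sqrt{\lambda}, \sqrt{\mu}, 0, \dots, 0)$.
    Now \eqref{eq:diff} shows that $\per(\BB[\aalpha, \bbeta])$ is $\aalpha!\,\ssigma^{\aalpha}$ if $\aalpha = \bbeta$ and is zero otherwise.
    Hence,
    \[ H_m(\BB) = \sum_{|\aalpha| = m} \ssigma^{2\aalpha}, \qquad G_m(\BB) = \sum_{|\aalpha| = m} \frac{(2\aalpha)!}{(\aalpha!)^2}\, \ssigma^{2\aalpha}. \]
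    Only the indices $\aalpha = (j, m-j, 0, \dots, 0)$ contribute, and they give the stated formulas.
\end{proof}

\section{Permanent Inequality: Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    For $0 \leq j \leq n$, let $w_j \colonequals \binom{2j}{j}\binom{2n-2j}{n-j}$, so that $w_0 = \binom{2n}{n}$ and $w_j = w_{n-j}$.
    Since $\binom{2j}{j} = (4 - \frac{2}{j})\binom{2j-2}{j-1}$ for $j \geq 1$,
    \begin{equation}
        \label{eq:ratio}
        \frac{w_{k-1}}{w_k} = \frac{4 - 2/(n-k+1)}{4 - 2/k} > 1 \quad \text{for } 1 \leq k \leq \lfloor n/2 \rfloor.
    \end{equation}
    Every $\BB \in \bR^{n \times n}$ of rank at most $2$ satisfies
    \begin{equation}
        \label{eq:telescope}
        \binom{2n}{n} H_n(\BB) - G_n(\BB) = \sum_{k=1}^{\lfloor n/2 \rfloor} (w_{k-1} - w_k)\, E(\BB)^k H_{n-2k}(\BB).
    \end{equation}
    Indeed, by Lemma~\ref{lem:spectral}, the left-hand side is $\sum_{j=0}^n (w_0 - w_j)\lambda^j\mu^{n-j}$, while $E(\BB)^k H_{n-2k}(\BB) = \sum_{j=k}^{n-k} \lambda^j \mu^{n-j}$.
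    The coefficient of $\lambda^j\mu^{n-j}$ on the right thus telescopes to $w_0 - w_{\min(j, n-j)} = w_0 - w_j$.

    Now take $\BB_{i,j} \colonequals \sqrt{s_i t_j}\, \AA_{i,j}$ with $s_1, \dots, s_n, t_1, \dots, t_n > 0$, a matrix of the same rank as $\AA$.
    Passing from $\AA$ to $\BB$ multiplies the $(\aalpha, \bbeta)$ terms of $H_m$ and $G_m$ by $\bm{s}^{\aalpha}\bm{t}^{\bbeta}$, and the $(I, J)$ term of $E$ by $\prod_{i \in I} s_i \prod_{j \in J} t_j$.
    So, the two sides of \eqref{eq:telescope} are polynomials in $\bm{s}$ and $\bm{t}$.
    They agree on an open set, and hence have the same coefficients.
    On the left, the monomial $s_1 \cdots s_n t_1 \cdots t_n$ comes only from $\aalpha = \bbeta = (1, \dots, 1)$, for which $\AA[\aalpha, \bbeta] = \AA$ and $\AA[2\aalpha, 2\bbeta] = \AA \otimes \JJ_2$.
    Writing $T_k$ for the coefficient of this monomial in $E(\BB)^k H_{n-2k}(\BB)$, we obtain
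    \begin{equation}
        \label{eq:coefficient}
        \binom{2n}{n}\per^2(\AA) - \per(\AA \otimes \JJ_2) = \sum_{k=1}^{\lfloor n/2 \rfloor} (w_{k-1} - w_k)\, T_k.
    \end{equation}
    By Definition~\ref{def:gen}, every coefficient of $E(\BB)$ and of $H_{n-2k}(\BB)$ is a positive multiple of the square of a real number.
    Therefore $T_k \geq 0$, and the right-hand side of \eqref{eq:coefficient} is non-negative by \eqref{eq:ratio}.
\end{proof}

\begin{remark}
    For $n = 2$, the identity \eqref{eq:telescope} reads $6(\lambda^2 + \lambda\mu + \mu^2) - (6\lambda^2 + 4\lambda\mu + 6\mu^2) = 2\lambda\mu$, and \eqref{eq:coefficient} reads $6\per^2(\AA) - \per(\AA \otimes \JJ_2) = 2\det^2(\AA)$.
\end{remark}

\section{Sum-of-Squares Identity: Proof of Theorem~\ref{thm:sos}}
\label{sec:sos}

We keep the notation of Section~\ref{sec:main}, and only need to write out the numbers $T_k$.

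\begin{proof}[Proof of Theorem~\ref{thm:sos}]
    Abbreviate $\bm{s}^I \colonequals \prod_{i \in I} s_i$, and likewise for $\bm{t}$.
    For $|I| = |J| = 2$ we have $\det(\AA_{I,J}) = \det(\UU_I)\det(\VV_J)$, and so
    \[ E(\BB) = \Big(\sum_{|I| = 2} \det\nolimits^2(\UU_I)\, \bm{s}^I\Big) \Big(\sum_{|J| = 2} \det\nolimits^2(\VV_J)\, \bm{t}^J\Big). \]
    Now let $|I| = |J| = n - 2k$.
    The coefficient of $\bm{s}^I\bm{t}^J$ in $H_{n-2k}(\BB)$ is $\per^2(\AA_{I,J})$.
    Since $k$ disjoint pairs can be ordered in $k!$ ways, the coefficient of $\bm{s}^{[n] \setminus I}\bm{t}^{[n] \setminus J}$ in $E(\BB)^k$ is $(k!)^2 \Delta_{[n] \setminus I}(\UU)\Delta_{[n] \setminus J}(\VV)$.
    Thus,
    \[ T_k = (k!)^2 \sum_{|I| = |J| = n-2k} \per^2(\AA_{I,J})\, \Delta_{[n] \setminus I}(\UU)\, \Delta_{[n] \setminus J}(\VV). \]
    Also, by \eqref{eq:ratio} and the definitions of $w_k$ and $C_{n,k}$,
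    \[ w_{k-1} - w_k = \frac{n-2k+1}{(2k-1)(n-k+1)}\, w_k = \frac{(2n)!}{(k!)^2\,((n-2k)!)^2}\, C_{n,k}. \]
    The theorem follows on substituting these two expressions into \eqref{eq:coefficient} and dividing by $(2n)!$.
\end{proof}

\section{Cases of Equality: Proof of Proposition~\ref{prop:equality}}
\label{sec:equality}

\begin{proof}[Proof of Proposition~\ref{prop:equality}]
    By \eqref{eq:ratio} and \eqref{eq:coefficient}, equality holds in Theorem~\ref{thm:main} exactly when $T_k = 0$ for all $1 \leq k \leq \lfloor n/2 \rfloor$.
    We have $H_1(\BB) = \lambda + \mu$, so the telescoping argument behind \eqref{eq:telescope}, with $\binom{n}{j}$ in place of $w_j$, gives
    \[ H_1(\BB)^n - H_n(\BB) = \sum_{k=1}^{\lfloor n/2 \rfloor} \left(\binom{n}{k} - \binom{n}{k-1}\right) E(\BB)^k H_{n-2k}(\BB). \]
    By definition, $H_1(\BB) = \sum_{i,j} s_i t_j \AA_{i,j}^2$.
    Taking the coefficient of $s_1 \cdots s_n t_1 \cdots t_n$ therefore yields
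    \[ n! \sum_{\pi} a_{\pi}^2 - \Big(\sum_{\pi} a_{\pi}\Big)^2 = \sum_{k=1}^{\lfloor n/2 \rfloor} \left(\binom{n}{k} - \binom{n}{k-1}\right) T_k. \]
    The differences of binomial coefficients are positive, so the right-hand side vanishes exactly when every $T_k$ does.
    The left-hand side equals $\frac{1}{2}\sum_{\pi, \rho} (a_{\pi} - a_{\rho})^2$, which vanishes exactly when all diagonal products are equal.
\end{proof}

\end{document}
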